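# Symmetry-protected first-generation Yukawa couplings and a TeV Higgs diboson resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A TeV Higgs doublet can appear as a diboson resonance if it couples to the $u$ and $d$ quarks with strength ${\cal O}(0.1)$. Chen and Nomura obtained such couplings by aligning the Yukawa matrices by hand. We derive them from the symmetry of a renormalizable theory, in both quark sectors at once, for an arbitrary CKM matrix and without a special vacuum alignment. The same symmetry keeps $m_u$ and $m_d$ small and selects the decays to $WA^0$, $ZA^0$ and $hA^0$, with equal widths. More generally, every flavor-conserving Yukawa pattern, for any number of doublets, can be realized with its flavor conservation enforced by symmetry. Six vector-like singlet quarks of each charge suffice, and this number is optimal for an irreducible family symmetry with family-neutral doublets. The loop-induced flavor-changing couplings are finite, and we give them at one loop.

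---

In 2015 ATLAS reported an excess of boson-tagged dijets near 2 TeV [1], where CMS had seen a weaker one [2]. Chen and Nomura [3] interpreted it as a heavy Higgs boson produced by quark annihilation. The boson decays into $WW$ or $ZZ$, or into a gauge boson and a light pseudoscalar $A^0$. The 13 TeV data did not confirm the excess [4], and we do not try to revive it. The production mechanism, however, applies to scalar resonance searches at any mass. It assumes that, in the quark mass basis, the heavy doublet couples through

$$\eta_U={\rm diag}(y_u,0,0),\qquad \eta_D={\rm diag}(y_d,0,0), \tag{1}$$

with $y_u=y_d=y_q\simeq0.06-0.2$ in Ref. [3].

Equation (1) is a case of general flavor conservation, in which all Yukawa matrices of a given charge are diagonal in one basis. In the two-Higgs-doublet model it is a choice of parameters that running does not preserve [5,6]. The known ways of deriving flavor conservation give proportional matrices [7], family-universal couplings (Hermitian flavor violation [8]), or generation-specific couplings in only one quark sector (spontaneous flavor violation [9]). Flavor locking [10] and residual family symmetries [11] can act in both sectors, but they rely on particular flavon vacua. Renormalizable models of flavor-specific scalars [12] contain the decays of interest and take the alignment as a hypothesis.

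We show that a symmetry can enforce Eq. (1), including its zeros, for generic couplings and a generic vacuum. We then extend the protection to all flavor-conserving patterns. To our knowledge neither has been done before. We borrow vector-like singlet quarks and $SU(3)$ flavons from Ref. [13], and a separate doublet for the lightest quarks from Ref. [14]. As in Ref. [11], each quark sector retains its own residual symmetry. The new point is that the field content makes this symmetry automatic, so the vacuum is free to produce any Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$.

We begin with Eq. (1) and call the construction model I. Its symmetry is $SU(3)_F\times Z_2\times Z_2'$, with the following fields.

| | $SU(3)_F$ triplets | $SU(3)_F$ singlets |
|---|---|---|
| left-handed quarks | $Q,\ \psi_u,\ \psi_d$ | two $\chi_u$, two $\chi_d$ |
| right-handed quarks | $U_1,\ U_2,\ D_1,\ D_2$ | two $u'$, two $d'$ |
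| scalars | two $\phi_u$, two $\phi_d$ | $H_1,\ H_2$, real $P$ and $S$ |

Only $Q$ and $H_{1,2}$ are weak doublets. The fields $H_2,P,U_2,D_2,\chi_u,\chi_d$ are odd under $Z_2$, and $\phi_d,S,d',\chi_d$ are odd under $Z_2'$. Leptons are neutral under the whole group. There are five vector-like quarks of each charge.

We write the two flavons $\phi_u$ as a $3\times2$ matrix. The most general renormalizable quark mass and Yukawa terms are then

$$\begin{aligned}-{\cal L}_Y={}&\lambda_u\bar Q\tilde H_1U_1+y_u\bar Q\tilde H_2U_2+\bar\psi_u\,(M_uU_1+\phi_u g_u u')+\bar\chi_u k_u\phi_u^\dagger U_2\\&+P\,(\rho_u\bar\psi_uU_2+\bar\chi_u\rho_u'u')+(u\to d,\ U\to D,\ \tilde H\to H)+{\rm h.c.},\end{aligned}\tag{2}$$

where $g,k,\rho'$ are arbitrary $2\times2$ matrices. The $Z_2'$ keeps each flavon in its own sector and forbids quark couplings of $S$. We take $\lambda,y,M$ positive by rephasing.

Consider any vacuum in which $\langle\phi_u\rangle$ has rank two, and let $g_u,k_u$ be invertible. Write the singular value decomposition

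$$\langle\phi_u\rangle g_u=x_2\,e_2w_2^\dagger+x_3\,e_3w_3^\dagger ,\tag{3}$$

and complete $e_2,e_3$ to an orthonormal basis with $e_1$. Then $e_1^\dagger\langle\phi_u\rangle=0$.

Before electroweak breaking, the $\chi_u$ term makes $e_2^\dagger U_2$ and $e_3^\dagger U_2$ heavy. The $\psi_u$ term gives mass $M_u$ to $e_1^\dagger U_1$. For $j=2,3$ it gives mass $M_j=(M_u^2+x_j^2)^{1/2}$ to $(M_u\,e_j^\dagger U_1+x_j\,w_j^\dagger u')/M_j$. The three massless right-handed quarks are therefore

$$u_R=e_1^\dagger U_2,\qquad (c_R,t_R)=\frac{x_j\,e_j^\dagger U_1-M_u\,w_j^\dagger u'}{M_j}\quad(j=2,3).\tag{4}$$

In the left-handed basis $e_i^\dagger Q$, their Yukawa matrices are

$$Y_1^U={\rm diag}\Big(0,\ \frac{\lambda_ux_2}{M_2},\ \frac{\lambda_ux_3}{M_3}\Big),\qquad Y_2^U={\rm diag}(y_u,0,0).\tag{5}$$

The down sector gives the same result in its own basis $e^d_i$, and $V_{ij}=e_i^{u\dagger}e_j^d$. Hence **Eq. (1) holds at tree level in both sectors, with no relation imposed on the couplings or the vacuum.** The flavons that give masses to the two heavier generations also remove those generations from $H_2$.

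Corrections in $v/M$, with $v=246$ GeV, do not spoil this protection. Rephase the $e_1$ component of every up-type triplet. Since $e_1^\dagger\langle\phi_u\rangle=0$, the full mass matrix is invariant for any neutral expectation values of $H_1,H_2,P$. So are the couplings of $Z$, $H^0_{1,2}$ and $P$. None of these fields can turn $u$ into $c$ or $t$, or likewise $d$ into $s$ or $b$.

At tree level such a neutral transition needs a flavon, possibly mixed with a Higgs boson, or a family gauge boson if $SU(3)_F$ is gauged. These effects vanish when the flavon scale $f$ is sent to infinity at fixed quark masses, so that $g,k\sim M/f$. We work in this limit.

It remains to show that a renormalizable potential can produce the observed mixing. Let $\hat V$ be the lower right $2\times2$ block of any unitary $V$, and take

$${\cal V}_F=\sum_{q=u,d}\|\phi_q^\dagger\phi_q-f^2\mathbb 1\|^2+\|\phi_u^\dagger\phi_d-fS\,\hat V\|^2+(S^2-f^2)^2,\tag{6}$$

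with $\|X\|^2={\rm tr}X^\dagger X$. This potential is invariant and nonnegative. It vanishes when $S=f$, $\phi_u/f$ consists of the last two columns of $\mathbb 1$, and $\phi_d/f$ consists of those of $V$.

At any other zero we can set $S=f$ by $Z_2'$. The four flavons then have the same inner products as before, so they differ only by a common unitary rotation. With diagonal $g_{u,d}$, every global minimum thus gives the prescribed $V$ up to rephasing. The $x_j$ reproduce any Yukawa couplings $\hat m_j=\sqrt2m_j/v$ smaller than $\lambda$.

The first generation becomes massive when $Z_2$ is broken softly by a term $H_1^\dagger H_2+{\rm h.c.}$, which induces $\langle H_2^0\rangle=v_2/\sqrt2$. Both matrices in Eq. (5) stay diagonal, and

$$m_{u,d}=\frac{y_{u,d}\,v_2}{\sqrt2},\qquad \frac{y_u}{y_d}=\frac{m_u}{m_d}\simeq0.46 .\tag{7}$$

For $y_d\sim0.1$ we need $v_2/v\sim10^{-4}$. The rotation to the Higgs basis then changes Eq. (1) only by diagonal terms of this order. The small ratio is technically natural, because $v_2\to0$ restores $Z_2$. In particular, there is no top loop that mixes the doublets and shifts $m_u$, which is the effect that limits the couplings in Ref. [8].

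Next we treat arbitrary flavor-conserving couplings of $N$ doublets $H_a$, and call the construction model II. Its symmetry is $SU(3)_F\times Z_2^u\times Z_2^d$, under which the $H_a$ are neutral. Besides the triplet $Q$, the up sector has three right-handed triplets $U_r$, two left-handed triplets $\psi_\alpha$, a real octet $\Phi_u$ and a real singlet $S_u$. The fields $\psi_\alpha,\Phi_u,S_u$ are odd under $Z_2^u$. The down sector is a copy with $Z_2^d$. There are now six vector-like quarks of each charge, and the most general quark terms are

$$-{\cal L}_Y=\lambda_{ar}\,\bar Q\tilde H_aU_r+\bar\psi_\alpha\,(B_{\alpha r}\Phi_u+C_{\alpha r}S_u)\,U_r+(\text{down sector})+{\rm h.c.}\tag{8}$$

The only family matrix in the up sector is the Hermitian matrix $\langle\Phi_u\rangle=W_u\,{\rm diag}(x_i)\,W_u^\dagger$. Rotating all up-type fields by $W_u$ splits the masses, the $Z$ couplings and the neutral $H_a$ couplings into three separate blocks. This holds for any couplings, in any charge-conserving vacuum, and to all orders in $v/M$.

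In block $i$ the heavy mass matrix is the $2\times3$ matrix $Bx_i+C\langle S_u\rangle$, generically of rank two. Its unit null vector $\nu_i$ is the light right-handed quark, so

$$Y_a^U={\rm diag}(y_{a1},y_{a2},y_{a3}),\qquad y_{ai}=\sum_r\lambda_{ar}(\nu_i)_r,\qquad V=W_u^\dagger W_d .\tag{9}$$

To reach any prescribed complex $y_{ai}$, take $\langle S_u\rangle=f$ and $x_i=ft_i$ with $(t_1,t_2,t_3)=(-1,1,0)$. Choose $B$ and $C$ by

$$f\,(Bt+C)=M\begin{pmatrix}t-t_1&t-t_2&0\\0&t-t_2&t-t_3\end{pmatrix}.\tag{10}$$

At $t=t_i$ the $i$th column vanishes and the other two are independent. Thus $(\nu_i)_r=\delta_{ir}$, and $\lambda_{ai}=y_{ai}$ gives the required couplings. This choice only sets the diagonal entries. Departing from it generates no off-diagonal ones.

The vacuum can again be arranged. Add two Hermitian nonets $X_{u,d}$ that are even under both parities, and so cannot couple to quarks. Define $\kappa_{mn}=\sum_{ij}t_i^mt_j^n|V_{ij}|^2$ for the desired $V$, and take

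$$\begin{aligned}{\cal V}_F={}&\sum_q\Big[(S_q^2-f^2)^2+({\rm tr}\,\Phi_q^2-2f^2)^2+\|\Phi_q^2-fX_q\|^2+({\rm tr}\,\Phi_qX_q)^2\Big]\\&+({\rm tr}\,\Phi_u\Phi_d-\kappa_{11}S_uS_d)^2+({\rm tr}\,\Phi_uX_d-\kappa_{12}fS_u)^2\\&+({\rm tr}\,X_u\Phi_d-\kappa_{21}fS_d)^2+({\rm tr}\,X_uX_d-\kappa_{22}f^2)^2 .\end{aligned}\tag{11}$$

This invariant quartic potential vanishes at the desired configuration. Conversely, at any zero the parities let us set $S_q=f$. The first line then gives $X_q=\Phi_q^2/f$, ${\rm tr}\,\Phi_q^2=2f^2$ and ${\rm tr}\,\Phi_q^3=0$, so the eigenvalues of $\Phi_q$ are $ft_i$.

The last four terms fix the moduli of the upper left $2\times2$ block of $W_u^\dagger W_d$, because $t_3=0$ and the matrix $(t_i^m)_{i,m=1,2}$ is invertible. These four moduli determine a $3\times3$ unitary matrix up to rephasing and complex conjugation [15]. The desired vacuum is therefore a global minimum, degenerate with its CP image.

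Hence **every flavor-conserving quark Yukawa sector, for any $N$ and any CKM matrix, is the tree-level limit of a renormalizable theory whose symmetry enforces the flavor conservation.** This includes the choice $y_u=y_d$ of Ref. [3] and its $WW/ZZ$ scenario. In contrast to model I, the light masses are here fitted rather than protected.

We now ask whether fewer quarks could do. Consider any renormalizable theory whose extra quarks are weak singlets, $n$ of them of a given charge. Suppose a symmetry acts irreducibly on the three $Q$ and trivially on the doublets. Let $\Lambda_a$ be the $3\times(3+n)$ Yukawa matrix of $H_a$. Then $\Lambda_a\Lambda_b^\dagger$ commutes with the symmetry, and Schur's lemma gives $\Lambda_a\Lambda_b^\dagger=G_{ab}\mathbb 1$. Splitting $\Lambda_a=(Y_a,Z_a)$ into light and heavy columns, we obtain

$$Z_aZ_b^\dagger=G_{ab}\mathbb 1-Y_aY_b^\dagger .\tag{12}$$

As a $3N\times3N$ matrix, the left side is positive semidefinite and has rank at most $n$. For diagonal $Y_a$, the right side is the direct sum of the three matrices $G-\mathbf y_i\mathbf y_i^\dagger$, where $\mathbf y_i=(y_{1i},\dots,y_{Ni})^T$. Therefore

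$$n\ \ge\ \sum_{i=1}^3{\rm rank}\,(G-\mathbf y_i\mathbf y_i^\dagger)\ \ge\ 3\,({\rm rank}\,G-1).\tag{13}$$

Positivity puts each $\mathbf y_i$ in the range of $G$. For generic couplings with $N\ge3$ the three vectors are independent, so $n\ge6$. Hence **model II is minimal in this class.**

For the special pattern (5), $\mathbf y_2\mathbf y_2^\dagger=r\,\mathbf y_3\mathbf y_3^\dagger$ with $r<1$. Then $G-\mathbf y_2\mathbf y_2^\dagger=(1-r)G+r(G-\mathbf y_3\mathbf y_3^\dagger)$ has rank two, and Eq. (13) gives $n\ge4$. Model I has five, and we do not know whether four can be achieved.

Charged currents break the residual symmetries, so loops induce flavor-changing couplings. Since Eqs. (2) and (8) contain every allowed quark term, these couplings need no new counterterm. We compute them by matching onto the doublet model at an $\overline{\rm MS}$ scale $\mu$, neglecting the Higgs masses relative to the heavy quark masses.

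Let $z_{ap}$ be the column of $Z_a$ belonging to the heavy up-type quark of mass $M_p$, and define

$$K^{ba}(c)=\sum_pz_{bp}z_{ap}^\dagger\Big(\ln\frac{\mu^2}{M_p^2}+c\Big),\qquad K(c)=\sum_bK^{bb}(c).\tag{14}$$

A one-loop graph violates the residual down-type symmetry only if its open quark line contains an up-type singlet. There are two such graphs. One is the $Q$ self-energy. The other is the vertex graph with the line $Q\to U\to Q\to D$ and the external Higgs field at the middle vertex. Their Feynman-parameter integrals, which also occur in seesaw matching [16], are respectively

$$\int_0^1\!dx\,(1-x)\ln\frac{\mu^2}{xM_p^2}=\frac12\Big(\ln\frac{\mu^2}{M_p^2}+\frac32\Big),\qquad\int_0^1\!dx\,\ln\frac{\mu^2}{xM_p^2}=\ln\frac{\mu^2}{M_p^2}+1 .\tag{15}$$

The first gives $\delta Z_Q=K(3/2)/32\pi^2$. Normalizing $Q$ and adding the vertex graph, we find

$$\delta Y_a^D=\frac1{16\pi^2}\Big[\sum_bK^{ba}(1)\,Y_b^D-\frac14K(3/2)\,Y_a^D\Big],\tag{16}$$

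up to terms that respect the residual symmetry. The up sector follows by $U\leftrightarrow D$.

The signs and weights of the two graphs can be checked independently. The known function $16\pi^2\,dY_a^D/d\ln\mu$ contains $\sum_b(-2Y_b^UY_a^{U\dagger}Y_b^D+\frac12Y_b^UY_b^{U\dagger}Y_a^D)$ [6]. The $\ln\mu$ derivative of Eq. (16) removes exactly the heavy-quark part of these terms. By Eq. (12), light and heavy quarks together give a divergence proportional to $G_{ba}\mathbb 1$, which changes no flavor.

In model I with exact $Z_2$, $K^{12}=0$. Equation (16) then becomes $Y_a^D\to(1+R_a)Y_a^D$, with the Hermitian matrices $R_a=[K^{aa}(1)-K(3/2)/4]/16\pi^2$. The massive left-handed quarks now lie along $(1+R_1)e_j^d$, while $H_2$ couples $d_R$ to $(1+R_2)e_1^d$. The $\bar s_Ld_R$ coupling is therefore

$$\eta_{sd}=y_d\,(R_1+R_2)_{sd}=\frac{y_d}{32\pi^2}\,K(1/2)_{sd}.\tag{17}$$

For definiteness let both $\chi_u$ masses equal $M_u=M$, and set $\ell=\ln(M^2/\mu^2)$ and $r_j=\hat m_j^2/\lambda_u^2$. The heavy state of mass $M_j=M/\sqrt{1-r_j}$ couples to $H_1$ with strength $\lambda_u\sqrt{1-r_j}$. Dropping multiples of the unit matrix from $K$, we get

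$$\eta_{sd}=\frac{y_d}{32\pi^2}\Big[\big(\ell-\tfrac12\big)\,y_u^2V_{us}^*V_{ud}+\sum_{j=c,t}\big(\ell-\tfrac12-b_j\big)\,\hat m_j^2V_{js}^*V_{jd}\Big],\tag{18}$$

where $b_j=-(1-r_j)\ln(1-r_j)/r_j$ lies between 0 and 1.

The $Z_2$ forbids the opposite chirality to all orders. After soft breaking, the mass matrix has an $\bar s_Ld_R$ entry $m_d\,\eta_{sd}/y_d$. Removing it by a right-handed rotation gives $\eta_{ds}\simeq(m_d/m_s)\,\eta_{sd}^*$.

We turn to the diboson signal of model I. The mixing $\xi$ of the light pseudoscalar, which was parametrized in Ref. [3], follows from the CP-conserving and $Z_2$-symmetric potential

$${\cal V}_H=\lambda_h\Big(|H_1|^2-\frac{v^2}2\Big)^2+m^2\Big|H_2-\frac{i\xi}{v}PH_1\Big|^2+\frac{m_0^2}2P^2+\lambda_2|H_2|^4+\lambda_PP^4 .\tag{19}$$

For positive coefficients its global minimum has $H_2=P=0$, so the 125 GeV boson $h$ does not mix with the new scalars. Write $H_2^0=(H^0+i{\cal A}^0)/\sqrt2$. At leading order in $\xi$ and $m_0/m$, the states $H^\pm$, $H^0$ and $A'\simeq{\cal A}^0-\xi P$ have mass $m$. The state $A^0\simeq P+\xi{\cal A}^0$ has mass $m_0$ and decays into $u\bar u$ and $d\bar d$.

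In terms of the Goldstone fields $G^\pm,G^0$, the cubic interaction is

$$\frac{\xi m^2}{v}\,P\,\big[\,i(G^-H^+-G^+H^-)+G^0H^0-h{\cal A}^0\,\big].\tag{20}$$

For $m\gg v$ the equivalence theorem then gives

$$\Gamma(H^\pm\to W^\pm A^0)=\Gamma(H^0\to ZA^0)=\Gamma(A'\to hA^0)=\frac{\xi^2m^3}{16\pi v^2}.\tag{21}$$

The first two widths agree with Ref. [3] in its alignment limit, which is now required by the symmetry. The heavy scalars are $Z_2$ odd, so their decays into $WW$, $ZZ$, $hh$, $Wh$, $Zh$, $t\bar t$ and leptons vanish as $v_2\to0$.

Each heavy scalar has the quark width $3(y_u^2+y_d^2)m/16\pi$. For $H^\pm$ this is twice the value in Ref. [3], as $SU(2)_L$ requires. The common diboson branching ratio is

$${\rm BR}=\frac{\xi^2m^2}{\xi^2m^2+3(y_u^2+y_d^2)v^2}.\tag{22}$$

Take $m=2$ TeV, $\xi=0.1$ and $y_u^2+y_d^2=2y_q^2$. As $y_q$ goes from 0.06 to 0.2, BR falls from 0.97 to 0.73 and the total width rises from 27 to 36 GeV. With $V_{ud}\simeq1$, the leading-order cross sections are

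$$\sigma(H^\pm)=\frac{\pi(y_u^2+y_d^2)}{12s}\,(L_{u\bar d}+L_{d\bar u}),\qquad\sigma(H^0)=\sigma(A')=\frac{\pi}{12s}\,(y_u^2L_{u\bar u}+y_d^2L_{d\bar d}),\tag{23}$$

where $L_{q\bar q'}=2\int_\tau^1(dx/x)\,q(x)\,\bar q'(\tau/x)$ and $\tau=m^2/s$. A $ZA^0$ resonance must thus come with an $hA^0$ resonance of equal rate. Because of Eq. (7), the ratio of the $WA^0$ and $ZA^0$ rates is fixed once $m$ is known.

Finally, we check the induced couplings against kaon mixing. Neutral scalar exchange generates $(\bar s_Ld_R)^2$ and $(\bar s_Ld_R)(\bar s_Rd_L)$ with the coefficients

$$\tilde C_2\simeq\frac{\xi^2\,\eta_{sd}^2}{4m_0^2},\qquad C_4\simeq-\frac{m_d}{m_s}\,\eta_{sd}^2\Big(\frac1{m^2}+\frac{\xi^2}{2m_0^2}\Big).\tag{24}$$

We use the top of the range, $y_u=0.12$ and $y_d=0.26$, with $\mu=m=2$ TeV, $M=100$ TeV, $m_0=90$ GeV and $\xi=0.1$. The other inputs are $\hat m_t^2=0.67$, $m_d/m_s=0.05$, $|V_{us}V_{ud}|=0.22$, $|V_{ts}V_{td}|=3.5\times10^{-4}$ and $|{\rm Im}\,V_{ts}^*V_{td}|=1.5\times10^{-4}$. Equation (18) gives $|\eta_{sd}|\lesssim2.1\times10^{-5}$ and $|{\rm Im}\,\eta_{sd}|\lesssim6.1\times10^{-7}$. The resulting magnitudes, in TeV$^{-2}$, are:

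| | ${\rm Re}\,\tilde C_2$ | ${\rm Im}\,\tilde C_2$ | ${\rm Re}\,C_4$ | ${\rm Im}\,C_4$ |
|---|---|---|---|---|
| model I, at most about | $1.4\times10^{-10}$ | $8\times10^{-12}$ | $2\times10^{-11}$ | $1.2\times10^{-12}$ |
| 95% limit of Ref. [17] | $1.8\times10^{-8}$ | $5.1\times10^{-11}$ | $3.6\times10^{-9}$ | $9\times10^{-12}$ |

All four lie below these limits by a factor of six or more. This estimate ignores QCD running and is not a global fit. We have not recast the 13 TeV searches, which constrain $y_{u,d}$ at a given $m$ through Eqs. (22) and (23). The CP conservation of Eq. (19) is an assumption, and keeping the scalars lighter than $M$ and $f$ requires the usual tuning of their mass terms.

In summary, the first-generation couplings assumed in Ref. [3] follow in both quark sectors from an $SU(3)_F\times Z_2\times Z_2'$ symmetry, for any CKM matrix. The symmetry protects $m_u$ and $m_d$, fixes $y_u/y_d=m_u/m_d$, and predicts equal widths into $WA^0$, $ZA^0$ and $hA^0$. A second construction protects every flavor-conserving pattern for any number of doublets, with the fewest singlet quarks that Eq. (13) allows for the general case. In both models the flavor-changing couplings are calculable, and Eq. (16) gives them at one loop.

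**References**

[1] ATLAS Collaboration, arXiv:1506.00962.

[2] CMS Collaboration, arXiv:1405.1994.

[3] C.-H. Chen and T. Nomura, arXiv:1507.04431.

[4] ATLAS Collaboration, arXiv:1906.08589.

[5] A. Peñuelas and A. Pich, arXiv:1710.02040.

[6] F. J. Botella, F. Cornet-Gomez and M. Nebot, arXiv:1803.08521; the beta function is their Eq. (39).

[7] H. Serôdio, arXiv:1104.2545; I. de Medeiros Varzielas, arXiv:1104.2601.

[8] J. L. Evans, B. Feldstein, W. Klemm, H. Murayama and T. T. Yanagida, arXiv:1106.1734.

[9] D. Egana-Ugrinovic, S. Homiller and P. Meade, arXiv:1811.00017, arXiv:1908.11376 and arXiv:2101.04119.

[10] S. Knapen and D. J. Robinson, arXiv:1507.00009; W. Altmannshofer, S. Gori, D. J. Robinson and D. Tuckler, arXiv:1712.01847.

[11] I. de Medeiros Varzielas and J. Talbert, arXiv:1908.10979.

[12] B. Batell et al., arXiv:2107.08059.

[13] Z. G. Berezhiani, Phys. Lett. B 129, 99 (1983); S. F. King and G. G. Ross, arXiv:hep-ph/0108112; B. Grinstein, M. Redi and G. Villadoro, arXiv:1009.2049.

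[14] L. M. Krauss and F. Wilczek, Phys. Lett. B 173, 189 (1986); R. A. Porto and A. Zee, arXiv:0712.0448.

[15] G. C. Branco and L. Lavoura, Phys. Lett. B 208, 123 (1988).

[16] D. Zhang and S. Zhou, arXiv:2107.12133.

[17] M. Bona et al. (UTfit Collaboration), arXiv:0707.0636, Table IV.
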